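\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\dist}{\delta}
\newcommand{\sd}{\hat\delta}
\newcommand{\len}[1]{\lVert #1\rVert}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Tight Bounds for Steiner Point Removal with Congestion\\ in General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chang, Conroy, Le, Milenkovi\'c, Solomon, and Than~\cite{CCLMST23} solved the \emph{Steiner point removal (SPR)} problem in planar graphs with constant distortion. For general graphs with $k$ terminals, the published bounds are $\Omega(\sqrt{\log k})$ and $O(\log k)$. We show that worst-case distortion $O(\sqrt{\log k})$ is achievable in every weighted graph if each vertex may belong to four branch sets instead of one. More generally, suppose that each vertex may belong to $c$ branch sets, and that each edge of the resulting graph is charged the length of its route through them. We prove that the optimal distortion is $\Theta(\sqrt{\log k/\log c})$ for all $4\le c\le k$. The case $c=1$ of ordinary minors is not settled here.
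\end{abstract}

\section{Introduction}

An instance of the \emph{Steiner Point Removal (SPR)} problem consists of a connected graph $G=(V,E,w)$ with positive edge weights and a set $K\subseteq V$ of $k$ \emph{terminals}. A solution gives each terminal a connected \emph{branch set} containing it, with no two branch sets overlapping. Contracting these sets yields a minor $M$ on $K$, whose edges are weighted so that no distance shrinks. The \emph{distortion} of $M$ is the maximum of $\dist_M(t,t')/\dist_G(t,t')$ over distinct terminals, where $\dist$ denotes shortest-path distance.

For trees the optimal distortion is $8$~\cite{Gupta01,CXKR06}. Chang et al.\ obtained constant distortion for planar graphs~\cite{CCLMST23} and then for all proper minor-closed classes~\cite{CCLMST24}. For general graphs, Kamma, Krauthgamer, and Nguyen~\cite{KKN15} proved an $O(\log^5 k)$ bound, which was lowered to $O(\log^2 k)$ by Cheung~\cite{Cheung18} and to $O(\log k)$ by Filtser~\cite{Filtser18}. In the other direction, Chen and Tan~\cite{CT24} proved a lower bound of $\Omega(\sqrt{\log k/\log\log k})$, recently sharpened to $\Omega(\sqrt{\log k})$ by Chandrasekaran, Chekuri, Chen, and Zhu~\cite{CCCZ26}. These results leave a quadratic gap.

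\begin{question}\label{q:main}
Can the Steiner points of every graph be removed with distortion $O(\sqrt{\log k})$?
\end{question}

We answer Question~\ref{q:main} positively when branch sets may overlap a constant number of times. Bounded overlap is a familiar relaxation, both in graph minor theory~\cite{HKPS20} and for vertex sparsifiers~\cite{KMP23}.

A \emph{model of congestion $c$} is a family $(B_t)_{t\in K}$ of vertex sets such that $t\in B_t$, each $G[B_t]$ is connected, and every vertex lies in at most $c$ of the sets. A \emph{link} between distinct terminals $t,t'$ is a walk $t=x_0,\dots,x_r=t'$ such that $x_0,\dots,x_j\in B_t$ and $x_{j+1},\dots,x_r\in B_{t'}$ for some $j<r$. The \emph{terminal graph} $M$ of the model has vertex set $K$ and an edge for every linked pair. Thus $M$ is a minor of the strong product $G\boxtimes K_c$, and for $c=1$ it is a minor of $G$.

The \emph{routed weight} of an edge $tt'$ of $M$ is the minimum length of a link between $t$ and $t'$. Its \emph{global weight}, the convention used in~\cite{CCLMST23}, is $\dist_G(t,t')$. Routed weights are never smaller than global weights, so the following upper bound holds under both conventions.

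\begin{theorem}\label{thm:upper}
For every weighted graph with $k$ terminals and every integer $c$ with $4\le c\le k$, there is a model of congestion $c$ whose terminal graph has distortion $O(\sqrt{\log k/\log c})$ under routed weights. In particular, congestion $4$ gives distortion $O(\sqrt{\log k})$.
\end{theorem}

This tradeoff is optimal over its whole range. In particular, allowing constant congestion does not remove the $\sqrt{\log k}$ obstruction.

\begin{theorem}\label{thm:lower}
For all integers $k\ge4$ and $1\le c\le k$, there is a graph with at most $k$ terminals in which every model of congestion $c$ has distortion $\Omega(\sqrt{\log k/\log(2c)})$ under routed weights. Under global weights the same holds with the bound $\Omega(\sqrt{\log k/\log(c\log k)})$.
\end{theorem}

Two gaps remain. We prove no upper bound for $c\le3$, so Question~\ref{q:main} is not resolved here for ordinary minors. Also, under global weights our bounds match when $c\ge(\log k)^{\Omega(1)}$, but differ by a factor of up to $O(\sqrt{\log\log k})$ for smaller $c$.

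From~\cite{CCLMST23} we take the principle that a shortest path need not meet few clusters, as long as some detour does. Our detours are long: they first travel to the center of a large cluster. As a result, many paths can share one detour, and only $2^{O(\sqrt{\log k\log c})}$ paths near any point still need to be clustered well. The Lov\'asz local lemma handles these at a cost governed by the logarithm of this local count, rather than by $\log k$. Remark~\ref{rem:credit} lists the tools we borrow. Constants are not optimized.

\section{Steiner Point Removal with congestion}

Scale the weights so that distinct terminals are at distance at least $1$, and subdivide edges until all have weight at most $1/2$. This is without loss of generality. Removing the subdivision vertices from a model leaves a model of the original graph, and turns each link into a link that is no longer.

Fix a shortest-path forest rooted at $K$, and let $f(v)$ be the root of the tree containing $v$. Define
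\[
\rho(v):=1+\dist_G(v,K),\qquad h(v):=\ln\rho(v),\qquad
\hat w(uv):=\frac{w(uv)}{\min\{\rho(u),\rho(v)\}}\le\frac12 .
\]
We call lengths under $\hat w$ \emph{scaled}, and write $\sd$ for scaled distance in $G$. The length of a path $P$ under $w$ is denoted $\len P$. Since $|\rho(u)-\rho(v)|\le w(uv)$ for each edge $uv$, we have
\begin{equation}\label{eq:lip}
|h(u)-h(v)|\le\sd(u,v)\qquad\text{for all }u,v\in V.
\end{equation}

\begin{definition}[Intervals]
Fix a shortest path under $w$ for each pair of terminals. Cut it into consecutive subpaths, called \emph{intervals}, by ending the current one as soon as its scaled length reaches $1/2$. Consecutive intervals share an endpoint. An interval $I$ has first vertex $u_I$, last vertex $v_I$, and \emph{level} $\lfloor h(u_I)/30\rfloor$.
\end{definition}

Every interval has scaled length at most $1$, and all but the last one on each path have scaled length at least $1/2$.

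\begin{lemma}\label{lem:intervals}
The intervals of the path between terminals $t$ and $t'$ satisfy $\sum_I\rho(u_I)\le8\,\dist_G(t,t')$. Over all paths, each level has at most $N:=13e^{30}k^3$ intervals.
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:lip}, $\rho\ge\rho(u_I)/e$ throughout $I$. Hence $\len I\ge\rho(u_I)/6$ unless $I$ is last on its path. The last interval has $\rho(u_I)\le1+\dist_G(t,t')\le2\,\dist_G(t,t')$. This proves the first statement.

Now fix a path, a level $i$, and a terminal $s$. Consider the first vertices $u_I$ of the level-$i$ intervals on this path that have $f(u_I)=s$. They lie on a shortest path, and their pairwise distances are between $e^{30i}/6$ and $2e^{30i+30}$. So there are at most $12e^{30}+1$ of them. Summing over paths and over $s$ proves the second statement.
\end{proof}

The next lemma, proved in \S2.1 and \S2.2, is the main step. Throughout this section $M$ carries routed weights.

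\begin{lemma}\label{lem:main}
For $4\le c\le k$, there is a model of congestion $c$ such that every interval $I$ satisfies
\[
\dist_M(f(u_I),f(v_I))=O\big(\sqrt{\log k/\log c}\big)\cdot\rho(u_I).
\]
\end{lemma}

Since $f(t)=t$ for every terminal, summing Lemma~\ref{lem:main} along a path and applying Lemma~\ref{lem:intervals} gives Theorem~\ref{thm:upper}.

The proof of Lemma~\ref{lem:main} uses an overlapping version of the random-shift clustering of Miller, Peng, and Xu~\cite{MPX13}.

\begin{definition}[Shifted clusters]
Let $H$ be an induced subgraph of $G$, with its own scaled distance $\sd_H$. Let $A$ be a finite set of \emph{labels}, each having a \emph{center} $z_a\in V(H)$ and a \emph{shift} $\xi_a\ge0$. The \emph{score} of $a$ at $v$ is $\sigma_a(v):=\xi_a-\sd_H(z_a,v)$. For an integer $b\ge1$, the \emph{top-$b$ cluster} of $a$ is
\[
C_a:=\{v\in V(H):\ \sigma_a(v)\ge-1\text{, and fewer than $b$ labels have a larger score at $v$}\}.
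\]
\end{definition}

Our shifts are independent exponential variables. We may therefore assume that no two labels have the same finite score at a vertex. Each vertex then lies in at most $b$ clusters, and it lies in at least one if some label has score at least $-1$ there.

\begin{claim}\label{clm:star}
If $v\in C_a$, then $\sd_H(z_a,v)\le\xi_a+1$, and every $\sd_H$-shortest path from $z_a$ to $v$ lies in $C_a$.
\end{claim}

\begin{proof}
The first statement restates $\sigma_a(v)\ge-1$. Let $y$ lie on such a path. Moving from $v$ to $y$ raises the score of $a$ by exactly $\sd_H(v,y)$, and raises every other score by at most this amount. Hence $y\in C_a$.
\end{proof}

We need to bound the number of labels that nearly have the top score at one of $m$ given points. The counts at different points can be strongly dependent. The following lemma nevertheless gives an exponential tail whose rate does not depend on $m$.

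\begin{lemma}\label{lem:tail}
Let $(\xi_a)_{a\in A}$ be finitely many independent exponential variables of rate $\mu$. Let $s_{a,j}:=\xi_a-d_{a,j}$ for $j=1,\dots,m$, where the $d_{a,j}$ are arbitrary reals. For $\gamma>0$, call $a$ a \emph{$\gamma$-contender} if $s_{a,j}\ge\max_{a'}s_{a',j}-\gamma$ for some $j$. Then, for every $x\ge0$, the number $Z$ of $\gamma$-contenders satisfies
\[
\Pr\big[Z>m+4e^{\mu\gamma}(m+x)\big]\le e^{-x}.
\]
\end{lemma}

\begin{proof}
Ties have probability zero and are ignored. Call $a$ a \emph{winner} if it maximizes $s_{a,j}$ for some $j$, and let $S^*$ be the set of winners, so that $|S^*|\le m$. Put $\theta:=\ln(1+e^{-\mu\gamma}/2)\ge e^{-\mu\gamma}/4$.

Fix $S\subseteq A$ with $1\le|S|\le m$, and condition on the shifts of $S$. Let $\chi_S$ indicate that every member of $S$ is a winner when only $S$ competes. For $a\notin S$, define
\[
\tau_a:=\min_j\Big(d_{a,j}+\max_{a'\in S}s_{a',j}\Big),\qquad p_a:=\Pr[\xi_a\ge\tau_a].
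\]
We have $S^*=S$ exactly when $\chi_S=1$ and $\xi_a<\tau_a$ for all $a\notin S$. In that case, $a\notin S$ is a contender exactly when $\xi_a\ge\tau_a-\gamma$. Whatever the sign of $\tau_a$, we have $\Pr[\tau_a-\gamma\le\xi_a<\tau_a]\le e^{\mu\gamma}p_a$. By independence,
\begin{equation}\label{eq:mgf}
\E\big[\mathbf 1_{S^*=S}\,e^{\theta(Z-|S|)}\big]
\le\E\Big[\chi_S\prod_{a\notin S}\big(1-p_a+(e^\theta-1)e^{\mu\gamma}p_a\big)\Big]
=\E\Big[\chi_S\prod_{a\notin S}\Big(1-\frac{p_a}2\Big)\Big].
\end{equation}

Consider a second experiment, in which each label is first discarded independently with probability $1/2$ and only the survivors compete. Its set of winners is $S$ exactly when all of $S$ survives, $\chi_S=1$, and no surviving $a\notin S$ has $\xi_a\ge\tau_a$. The probability of this event is $2^{-|S|}$ times the right side of Eq.~\eqref{eq:mgf}. These probabilities sum to at most $1$ over all $S$. Therefore $\E[e^{\theta(Z-m)}]\le2^m$, and Markov's inequality gives $\Pr[Z-m>(m+x)/\theta]\le e^{-x}$.
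\end{proof}

\subsection{Algorithm}

Set
\[
\lambda:=\sqrt{\ln k\cdot\ln c},\qquad R:=\frac{\ln(4N)}{\lambda},\qquad
Q:=1+4e^{26\lambda}\big(1+\ln(4N)\big),\qquad \mu:=\ln(12Q^2),
\]
and let $b:=c-3$. Because $4\le c\le k$, we have $\max\{\sqrt{\ln k},\ln c\}\le\lambda\le\ln k$. It follows that
\begin{equation}\label{eq:param}
1\le R=O\big(\sqrt{\log k/\log c}\big)\qquad\text{and}\qquad\mu=O(\lambda).
\end{equation}

For $i\ge0$, the $i$-th \emph{window} is $W_i:=\{v:30i-15\le h(v)<30i+45\}$. Every vertex lies in at most two windows. By Eq.~\eqref{eq:lip}, if $I$ has level $i$, then $W_i$ contains every path of scaled length at most $13$ that starts at $u_I$. The construction has four steps.

\begin{enumerate}
\item \emph{Hub clusters.} For each level $i$ that has intervals, form the top-$1$ clusters in $G[W_i]$. The labels are the level-$i$ intervals, and label $I$ has center $u_I$. The shifts are those of Claim~\ref{clm:hubs}. Label $I$ has score at least $-1$ along $I$, so each of $u_I$ and $v_I$ lies in exactly one level-$i$ hub cluster.

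\item \emph{Representatives.} The \emph{type} of a level-$i$ interval $I$ consists of $i$ and the ordered pair of level-$i$ hub clusters containing $u_I$ and $v_I$. Choose one \emph{representative} interval of each type that occurs.

\item \emph{Bridge clusters.} Form the top-$b$ clusters in all of $G$. The labels are the representatives of all levels, and label $J$ has center $u_J$. The shifts are those of Claim~\ref{clm:bridges}.

\item \emph{Branch sets.} The \emph{owner} of a nonempty hub or bridge cluster with center $z$ is the terminal $f(z)$. Let $B_t$ be the union of $f^{-1}(t)$ and all clusters owned by $t$.
\end{enumerate}

By Claim~\ref{clm:star}, a nonempty cluster is connected and contains its center, so each $B_t$ is connected. A vertex lies in one set $f^{-1}(t)$, at most two hub clusters, and at most $b$ bridge clusters. The congestion is therefore at most $3+b=c$.

\begin{remark}\label{rem:credit}
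Several ingredients are borrowed.
\begin{itemize}
\item Cutting shortest paths into intervals according to their distance from $K$ follows~\cite{Cheung18,Filtser18,CCLMST23}. The scaled metric is a discrete form of the classical quasihyperbolic metric.
\item Keeping few connections between neighboring clusters is the idea behind the spanners of~\cite{BS07,MPVX15}.
\item Counting the nearly maximal scores at a single point is standard~\cite{MPVX15,Filtser20}. Random shifts were combined with the local lemma in~\cite{Filtser19}, where the needed local sparsity comes from a doubling assumption. Here Steps 1 and 2 create it in an arbitrary graph.
\end{itemize}
\end{remark}

\subsection{Distortion Analysis}

We first show that few hub clusters come near any interval.

\begin{claim}\label{clm:hubs}
For each level $i$, the shifts in Step 1 can be chosen in $[0,R]$ so that the following holds. For every level-$i$ interval $I$, at most $Q$ level-$i$ hub clusters contain a vertex within scaled distance $13$ of $u_I$.
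\end{claim}

\begin{proof}
Draw independent exponential shifts of rate $\lambda$. The probability that one exceeds $R$ is at most $Ne^{-\lambda R}=1/4$.

Suppose that $y\in C_a$ and $\sd(u_I,y)\le13$. This distance is realized inside $W_i$, so every finite score changes by at most $13$ between $u_I$ and $y$. Since $a$ has the top score at $y$, it is a $26$-contender at $u_I$. Apply Lemma~\ref{lem:tail} to the labels with finite score at $u_I$, taking $m=1$, $\gamma=26$, and $x=\ln(4N)$. There are more than $Q$ contenders with probability at most $1/(4N)$. By a union bound over the intervals of level $i$, all requirements hold with probability at least $1/2$.
\end{proof}

\begin{claim}\label{clm:sparse}
For every vertex $y$, at most $2Q^2$ representatives $J$ satisfy $\sd(y,u_J)\le6$.
\end{claim}

\begin{proof}
By Eq.~\eqref{eq:lip}, these representatives belong to at most two levels. Fix one of them, $J_0$, and let $i$ be its level. Both endpoints of each of the others are within scaled distance $13$ of $u_{J_0}$. By Claim~\ref{clm:hubs}, those of level $i$ have at most $Q^2$ possible types, and each type has one representative.
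\end{proof}

We use the symmetric Lov\'asz local lemma~\cite{EL75} in the following form. Suppose that each of finitely many events has probability at most $p$ and is mutually independent of all but at most $d$ of the others. If $ep(d+1)\le1$, then with positive probability none of the events occurs.

\begin{claim}\label{clm:bridges}
The shifts in Step 3 can be chosen in $[0,1]$ so that the following holds. Every representative $J$ contains vertices $u_J=y_0,y_1,\dots,y_q=v_J$, with $q=O(\sqrt{\log k/\log c})$, such that any two consecutive ones are adjacent or lie in a common bridge cluster.
\end{claim}

\begin{proof}
Draw independent exponential shifts of rate $\mu$. Let $\gamma:=\ln(2b)/(2\mu)$, so that $e^{\mu\gamma}=\sqrt{2b}$.

Fix a representative $J$. Greedily split its vertices into consecutive groups with first vertices $x_1,\dots,x_m$, so that each vertex of group $j$ is within scaled length $\gamma/2$ of $x_j$ along $J$. Then
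\begin{equation}\label{eq:m}
m\le1+\frac2\gamma=1+\frac{4\mu}{\ln(2b)}.
\end{equation}
Let $A_J$ be the set of labels whose centers are within scaled distance $3$ of $u_J$. Let $Z_J$ be the number of $\gamma$-contenders at the points $x_1,\dots,x_m$ when only $A_J$ competes. The \emph{bad event} of $J$ is that
\[
\xi_J>1\qquad\text{or}\qquad Z_J>m+4\sqrt{2b}\,(m+\mu).
\]
By Lemma~\ref{lem:tail}, it has probability at most $2e^{-\mu}=1/(6Q^2)$. It is determined by the shifts of $A_J$. If $A_J$ and $A_{J'}$ intersect, then $\sd(u_J,u_{J'})\le6$. By Claim~\ref{clm:sparse}, this holds for at most $2Q^2$ representatives $J'$, counting $J$ itself. As $e/3<1$, the local lemma gives shifts for which no bad event occurs. Fix these shifts.

All shifts are now at most $1$, so labels outside $A_J$ have score below $-1$ everywhere on $J$. For $y\in J$, let $T(y)\subseteq A_J$ be the set of labels whose bridge clusters contain $y$. Let $a_j$ be the label of $A_J$ with the top score at $x_j$. We show that every vertex $y$ of group $j$ satisfies one of the following:
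\begin{itemize}
\item[(i)] $a_j\in T(y)$;
\item[(ii)] $T(y)$ consists of $b$ labels, all of which are counted by $Z_J$.
\end{itemize}
Since $x_j$ precedes or equals $y$ on $J$, and $J$ has scaled length at most $1$,
\[
\sigma_{a_j}(y)\ge\sigma_J(x_j)-\sd(x_j,y)\ge-\sd(u_J,x_j)-\sd(x_j,y)\ge-1 .
\]
So if (i) fails, at least $b$ labels beat $a_j$ at $y$, and $T(y)$ consists of the best $b$ of them. Each such label $a$ satisfies
\[
\sigma_a(x_j)\ge\sigma_a(y)-\gamma/2\ge\sigma_{a_j}(y)-\gamma/2\ge\sigma_{a_j}(x_j)-\gamma,
\]
which gives (ii).

Take a sequence $y_0,\dots,y_q$ of the required form with $q$ minimum. Such a sequence exists, since we may list all vertices of $J$. By minimality, the sets $T(y_0),T(y_2),T(y_4),\dots$ are pairwise disjoint. Hence at most $m$ of the even-indexed vertices satisfy (i), and at most $Z_J/b$ satisfy (ii). By Eq.~\eqref{eq:m},
\[
q\le2\Big(m+\frac{Z_J}{b}\Big)=O\Big(m+\frac{\mu}{\sqrt b}\Big)=O\Big(1+\frac{\mu}{\ln(2b)}\Big).
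\]
Finally, $2b\ge\sqrt c$ and $\mu=O(\lambda)$, so $q=O(\lambda/\ln c)=O(\sqrt{\log k/\log c})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Write $D(y,y'):=\dist_M(f(y),f(y'))$, which satisfies the triangle inequality. Say that a terminal $t$ \emph{reaches $y$ within $r$} if $B_t$ contains a walk from $t$ to $y$ of length at most $r$ under $w$. Suppose that $t$ reaches $y$ within $r$, that $t'$ reaches $y'$ within $r'$, and that $y,y'$ are equal or adjacent. Then either $t=t'$ or the two walks combine into a link, so
\begin{equation}\label{eq:link}
\dist_M(t,t')\le r+r'+1/2 .
\end{equation}

Let $I$ have level $i$, let $J$ be the representative of its type, and put $\Delta:=e^{30i+45}\le e^{45}\rho(u_I)$. Since $\rho<\Delta$ on $W_i$, each $y\in W_i$ is reached by $f(y)$ within $\Delta$. For the same reason, a path in $W_i$ of scaled length $x$ has length at most $x\Delta$. We bound $D(y,y')$ in three cases.
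\begin{itemize}
\item If $y,y'\in W_i$ are adjacent, Eq.~\eqref{eq:link} gives $D(y,y')\le3\Delta$.
\item Suppose that $y,y'$ lie in the same level-$i$ hub cluster. Its owner reaches the center within $\Delta$. By Claim~\ref{clm:star}, it then reaches both $y$ and $y'$ within $(R+2)\Delta$. Two applications of Eq.~\eqref{eq:link} give $D(y,y')\le2(R+4)\Delta$.
\item Suppose that $y,y'\in J$ lie in the same bridge cluster. The paths from its center to $y$ and $y'$ given by Claim~\ref{clm:star} have scaled length at most $2$, so they lie in $W_i$. The same argument gives $D(y,y')\le10\Delta$.
\end{itemize}

Because $I$ and $J$ have the same type, $u_I$ and $u_J$ share a level-$i$ hub cluster, as do $v_I$ and $v_J$. Using the sequence from Claim~\ref{clm:bridges},
\[
D(u_I,v_I)\le D(u_I,u_J)+\sum_{j=1}^{q}D(y_{j-1},y_j)+D(v_J,v_I)\le(4R+16+10q)\,\Delta .
\]
The lemma follows from Eq.~\eqref{eq:param} and the bound on $q$.
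\end{proof}

\section{A matching lower bound}

As in~\cite{CT24,CCCZ26}, we attach pendant terminals to a graph of large girth. The analysis in~\cite{CCCZ26} counts the edges cut by a partition, which is not meaningful for overlapping sets. We instead count the short paths that the branch sets can contain. Related path-counting arguments appear in~\cite{CT24} and in the hopset lower bound of Neiman and Shabat~\cite{NS21}.

By a theorem of Erd\H os and Sachs~\cite{ES63}, for every $g\ge3$ there is a connected $3$-regular graph $G_0$ with girth at least $g$ and $n\le4^g$ vertices.

\begin{lemma}\label{lem:cover}
Let $\kappa\ge1$, and let $\mathcal T$ be a family of subtrees of $G_0$ whose sizes sum to at most $\kappa n$. Let $\ell:=2\lceil\log_2(6\kappa)\rceil$, and let $L<g$ be a positive multiple of $\ell$. Call a path \emph{cheap} if it is a single edge or is contained in a member of $\mathcal T$. Then $G_0$ has a path with $L$ edges that cannot be covered by fewer than $L/(2\ell)$ cheap subpaths.
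\end{lemma}

\begin{proof}
Root a tree $T\in\mathcal T$. A path in $T$ with $\ell$ edges consists of two arms descending from its top vertex. It is determined by the lower end of a longer arm, the length $j\le\ell/2$ of the other arm, and one of at most $2^j$ choices for that arm. So $T$ contains at most $|V(T)|\,2^{\ell/2+2}$ oriented paths with $\ell$ edges. The graph $G_0$ has $3n\,2^{\ell-1}$ such paths. The fraction that are cheap is therefore at most $(8\kappa/3)\,2^{-\ell/2}<1/2$.

Choose an oriented path with $L$ edges uniformly at random, and split it into $L/\ell$ blocks of $\ell$ edges. By regularity and the girth bound, each block is uniformly distributed. Hence some path $\Pi$ has at least $L/(2\ell)$ blocks that are not cheap. A cheap subpath of $\Pi$ that contains the first edge of such a block must have its last edge in that block. These blocks therefore require distinct subpaths.
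\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $g:=\lfloor\log_4k\rfloor$. Put $\kappa:=c$ for routed weights and $\kappa:=4c^2g$ for global weights, and let $\ell$ be as in Lemma~\ref{lem:cover}. In both cases it suffices to prove a lower bound of $\Omega(\sqrt{g/\ell})$. Distortion is always at least $1$, so we may assume $g\ge16\ell$. Set $L:=\ell\lfloor\sqrt{g/\ell}\rfloor$, so that $\sqrt{g\ell}/2\le L\le\sqrt{g\ell}\le g/4$.

Give the edges of $G_0$ weight $1$. Form $G$ by attaching to each vertex $v$ a terminal $t_v$, using an edge of weight $L$. Consider a model of congestion $c$ with distortion $\alpha$. If $3\alpha L>g/4$, then $\alpha\ge\sqrt{g/\ell}/12$ and we are done. Assume from now on that $3\alpha L\le g/4$. We define $\mathcal T$ according to the weight convention.
\begin{itemize}
\item \emph{Routed weights.} For each $v$ with $v\in B_{t_v}$, let $T_v$ be the subgraph of $G_0$ induced by the vertices reachable from $v$ by a path of at most $g/4$ edges inside $B_{t_v}\cap V(G_0)$. By the girth bound, $T_v$ is a tree. The sizes of these trees sum to at most $cn$.
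\item \emph{Global weights.} Each edge of $M$ arises at a vertex or an edge of $G$, so $M$ has at most $2n\binom c2+\frac52nc^2\le4c^2n$ edges. For each edge $t_xt_y$ of weight at most $g/4$, put the shortest $x$--$y$ path of $G_0$ into $\mathcal T$. The sizes sum to at most $4c^2gn$.
\end{itemize}

Let $\Pi$ be the path from Lemma~\ref{lem:cover}, with ends $u$ and $v$. Then $\dist_M(t_u,t_v)\le3\alpha L$. Every edge of $M$ has weight at least $2L$, so a shortest $t_u$--$t_v$ path in $M$ has $q\le3\alpha/2$ edges. Replace each of these edges by a walk in $G$ realizing its weight: a link for routed weights, or a shortest path for global weights.

The result is a walk $P$ from $t_u$ to $t_v$ of length at most $g/4$. The union of $P$ and $\Pi$ is connected and has fewer than $g$ edges of $G_0$, so it is a tree. Consequently $P$ uses every edge of $\Pi$, and each subwalk of $P$ meets $\Pi$ in a possibly empty subpath.

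For routed weights, split each link into its two halves and the edge between them. The edges of $G_0$ used by the half inside $B_{t_x}$ all lie in $T_x$. For global weights, the edges of $G_0$ used by each of the $q$ walks lie in one member of $\mathcal T$. In either case, $\Pi$ is covered by at most $3q\le9\alpha/2$ cheap subpaths. Lemma~\ref{lem:cover} now gives $\alpha\ge L/(9\ell)\ge\sqrt{g/\ell}/18$.
\end{proof}

\small
\begin{thebibliography}{CCLMST24}

\bibitem[BS07]{BS07}
S.~Baswana and S.~Sen. A simple and linear time randomized algorithm for computing sparse spanners in weighted graphs. \emph{Random Structures \& Algorithms}, 30(4), 2007.

\bibitem[CCCZ26]{CCCZ26}
K.~Chandrasekaran, C.~Chekuri, Q.~Chen, and W.~Zhu. Improved lower bound for Steiner point removal. arXiv:2610.00177, 2026.

\bibitem[CCLMST23]{CCLMST23}
H.-C. Chang, J.~Conroy, H.~Le, L.~Milenkovi\'c, S.~Solomon, and C.~Than. Resolving the Steiner point removal problem in planar graphs via shortcut partitions. arXiv, June 2023.

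\bibitem[CCLMST24]{CCLMST24}
H.-C. Chang, J.~Conroy, H.~Le, L.~Milenkovi\'c, S.~Solomon, and C.~Than. Shortcut partitions in minor-free graphs: Steiner point removal, distance oracles, tree covers, and more. In \emph{SODA}, 2024.

\bibitem[Che18]{Cheung18}
Y.~K. Cheung. Steiner point removal: distant terminals don't (really) bother. In \emph{SODA}, 2018.

\bibitem[CT24]{CT24}
Y.~Chen and Z.~Tan. An $\tilde\Omega(\sqrt{\log|T|})$ lower bound for Steiner point removal. In \emph{SODA}, 2024.

\bibitem[CXKR06]{CXKR06}
T.-H.~H. Chan, D.~Xia, G.~Konjevod, and A.~Richa. A tight lower bound for the Steiner point removal problem on trees. In \emph{APPROX/RANDOM}, 2006.

\bibitem[EL75]{EL75}
P.~Erd\H os and L.~Lov\'asz. Problems and results on 3-chromatic hypergraphs and some related questions. In \emph{Infinite and Finite Sets}, 1975. For the form used here, see Chapter~5 of N.~Alon and J.~Spencer, \emph{The Probabilistic Method}.

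\bibitem[ES63]{ES63}
P.~Erd\H os and H.~Sachs. Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl. \emph{Wiss. Z. Univ. Halle}, 12, 1963.

\bibitem[Fil18]{Filtser18}
A.~Filtser. Steiner point removal with distortion $O(\log k)$. In \emph{SODA}, 2018.

\bibitem[Fil19]{Filtser19}
A.~Filtser. On strong diameter padded decompositions. In \emph{APPROX/RANDOM}, 2019.

\bibitem[Fil20]{Filtser20}
A.~Filtser. Scattering and sparse partitions, and their applications. In \emph{ICALP}, 2020.

\bibitem[Gup01]{Gupta01}
A.~Gupta. Steiner points in tree metrics don't (really) help. In \emph{SODA}, 2001.

\bibitem[HKPS20]{HKPS20}
M.~Hatzel, P.~Komosa, M.~Pilipczuk, and M.~Sorge. Constant congestion brambles. arXiv:2008.02133, 2020.

\bibitem[KKN15]{KKN15}
L.~Kamma, R.~Krauthgamer, and H.~L. Nguyen. Cutting corners cheaply, or how to remove Steiner points. \emph{SIAM Journal on Computing}, 44(4), 2015.

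\bibitem[KMP23]{KMP23}
R.~Kyng, S.~Meierhans, and M.~Probst Gutenberg. A dynamic shortest paths toolbox: low-congestion vertex sparsifiers and their applications. arXiv:2311.06402, 2023.

\bibitem[MPVX15]{MPVX15}
G.~L. Miller, R.~Peng, A.~Vladu, and S.~C. Xu. Improved parallel algorithms for spanners and hopsets. In \emph{SPAA}, 2015.

\bibitem[MPX13]{MPX13}
G.~L. Miller, R.~Peng, and S.~C. Xu. Parallel graph decompositions using random shifts. In \emph{SPAA}, 2013.

\bibitem[NS21]{NS21}
O.~Neiman and I.~Shabat. A unified framework for hopsets and spanners. arXiv:2108.09673, 2021.

\end{thebibliography}

\end{document}
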